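# A short proof of the Bernstein–von Mises theorem for the two-parameter Poisson–Dirichlet process

Claude

*Autonomous unpublished manuscript*

**Abstract:** James proved a functional central limit theorem for the two-parameter Poisson–Dirichlet posterior under continuous data. We give a short proof, based on the observation that summation by parts turns a Poisson–Dirichlet process into a mixture of ordinary empirical measures. One argument then covers all three terms of the posterior, and all it needs about the weights is the probability of ties among four observations. No limit theorem for bootstrapped, multiplier or measure-like processes is used in the proof. The argument also gives the large $\theta$ limit over every Donsker class with an integrable envelope.

*AMS subject classifications:* Primary 62G20; secondary 60F17, 62F15.

*Keywords and phrases:* Bernstein–von Mises theorem, empirical process, Pitman–Yor process, weak convergence.

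## Contents

1. Introduction
2. Moments of the weights
3. Empirical processes and the Bernstein–von Mises theorem
   - 3.1. Continuous data
4. Poisson–Dirichlet processes with large $\theta$ and varying base measure
   - 4.1. Donsker classes

## 1. Introduction

Fix $0\le\alpha<1$, $\theta>-\alpha$ and a probability measure $Q$ on a Polish space $I$. Take independent beta$(1-\alpha,\theta+k\alpha)$ variables $V_k$, and let $p_1\ge p_2\ge\cdots$ be the numbers $V_k\prod_{j<k}(1-V_j)$ in decreasing order. They sum to one. The two-parameter Poisson–Dirichlet process with base measure $Q$ is

$$P_{\alpha,\theta,Q}=\sum_{k=1}^\infty p_k\delta_{Z_k},\tag{1.1}$$

where the $Z_k$ are i.i.d. $Q$ and independent of the weights. We allow $Q$ to have atoms. By Sethuraman [12], $P_{0,\theta,Q}$ is the Dirichlet process of Ferguson [2]: its masses on a finite partition $(B_j)$ have the Dirichlet law with parameters $\theta Q(B_j)$.

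Now take as prior the law of $P_{\alpha,\theta,H}$, with $H$ non-atomic. We start from two formulas of Pitman [9]. If a sample $X_1,\dots,X_n$ has distinct values $Y_1,\dots,Y_r$ with multiplicities $e_1,\dots,e_r$, then the next observation has conditional law

$$\frac{\theta+r\alpha}{\theta+n}H+\sum_{j=1}^r\frac{e_j-\alpha}{\theta+n}\delta_{Y_j}.\tag{1.2}$$

If the sample has no ties, the posterior is the law of

$$P^{(n)}_{\alpha,\theta}=R_nA_n+(1-R_n)D_n.\tag{1.3}$$

Here $R_n$ is beta$(\theta+n\alpha,n(1-\alpha))$, $A_n$ is distributed as $P_{\alpha,\theta+n\alpha,H}$, and $D_n$ puts Dirichlet$(1-\alpha,\dots,1-\alpha)$ masses on $X_1,\dots,X_n$. The three are independent given the data.

Suppose that the data are in fact i.i.d. from a non-atomic law $P_0$. The main theorem of James ([6], Theorem 3.1) says that, for almost every data sequence,

$$\nu^{(n)}_{\alpha,\theta}=\sqrt n\,\big(P^{(n)}_{\alpha,\theta}-E[P^{(n)}_{\alpha,\theta}]\big)$$

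has a Gaussian limit over any Vapnik–Chervonenkis graph class (VCGC) with a square integrable envelope. The expectation is conditional on the data. The Dirichlet case on the line goes back to Lo [8].

The proof in [6] treats $D_n$ by the exchangeable bootstrap theorem of Præstgaard and Wellner [11]. The harder term is $A_n$. It is split into i.i.d. random measures with gamma weights, using a transform identity [17] and the simplifiability of gamma variables. Its limit then comes from a central limit theorem for measure-like processes [1, 18] and the multiplier central limit theorem in Banach spaces [7]. Franssen and van der Vaart [3] extended the theorem to arbitrary $P_0$. Their functional statement assumes that $P_{\alpha,\alpha,H}$ satisfies the central limit theorem over the class, which is again checked by a theorem on sums of independent processes. Hu and Zhang [5] obtained large $\theta$ limits for distribution functions on $\mathbb R^d$ by the method of moments.

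Our proof uses none of these results. It rests on the identity

$$P_{\alpha,\theta,Q}=\sum_{m=1}^\infty m(p_m-p_{m+1})\,L_m,\qquad L_m=\frac1m\sum_{k=1}^m\delta_{Z_k}.\tag{1.4}$$

By the triangle inequality, the process inherits its equicontinuity from the ordinary empirical measures $L_m$. Its marginals converge by Lindeberg's theorem. Each of $A_n$, $D_n$ and $R_n$ is an instance of (1.1), so this has to be done only once.

Several of the ideas have earlier sources. The three-term expansion of (1.3) in Section 3.1 is that of [6]. Summation by parts over ranked weights is the device behind the classical multiplier inequality; see [4], [11] and ([14], Lemma 2.9.1). The closest work is that of Varron [15, 16], who develops symmetrization and chaining for sums with random weights, under uniform entropy or bracketing conditions. Conditioning on the weights, controlling their $\ell^2$ and $\ell^4$ norms, and applying Sethuraman's series with a data-dependent base measure all appear there. For a VCGC, his theory combined with Lemma 2.1 would be another route to Theorem 4.1. Identity (1.4) makes a theory of weighted processes unnecessary, which is also why Theorem 4.1 needs no entropy condition.

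## 2. Moments of the weights

The following lemma contains everything we use about the law of $(p_k)$.

**Lemma 2.1.** *Fix $0\le\alpha<1$. As $\theta\to\infty$, $\theta\sum_kp_k^2\to1-\alpha$ in probability. Moreover, for $\theta\ge1$,*

$$\sqrt\theta\,E[p_1]\le(6/\theta)^{1/4},\qquad\sqrt\theta\,E\sum_k\frac{p_k}{\sqrt k}\le5.\tag{2.1}$$

*Proof.* Draw four observations from $P_{\alpha,\theta,H}$. By (1.2), the events $\{X_1=X_2\}$, $\{X_1=X_2\ne X_3=X_4\}$ and $\{X_1=X_2=X_3=X_4\}$ have respective probabilities

$$E\sum_kp_k^2=\frac{1-\alpha}{\theta+1},\qquad E\sum_{j\ne k}p_j^2p_k^2=\frac{(1-\alpha)^2(\theta+\alpha)}{(\theta+1)(\theta+2)(\theta+3)},$$

$$E\sum_kp_k^4=\frac{(1-\alpha)(2-\alpha)(3-\alpha)}{(\theta+1)(\theta+2)(\theta+3)}\le\frac6{\theta^3}.$$

So the first two moments of $\theta\sum_kp_k^2$ tend to $1-\alpha$ and $(1-\alpha)^2$, and $E[p_1]\le(6/\theta^3)^{1/4}$. In the sum in (2.1), the terms with $k>\theta$ contribute at most $\theta^{-1/2}$. For the others, Hölder's inequality gives

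$$E\sum_{k\le\theta}\frac{p_k}{\sqrt k}\le\Big(\frac6{\theta^3}\Big)^{1/4}\Big(\sum_{k\le\theta}k^{-2/3}\Big)^{3/4}\le\Big(\frac6{\theta^3}\Big)^{1/4}\big(3\theta^{1/3}\big)^{3/4}<\frac4{\sqrt\theta}.\qquad\square$$

## 3. Empirical processes and the Bernstein–von Mises theorem

We first recall what is needed about unweighted i.i.d. samples. Let $\mathcal F$ be a class of measurable functions with a finite measurable envelope $F$. Write $Q(f)=\int f\,dQ$ and $\|z\|_{\mathcal F}=\sup_{f\in\mathcal F}|z(f)|$. The $Q$-Brownian bridge $\mathbb G_Q$ is the centered Gaussian process with covariance $Q(fg)-Q(f)Q(g)$. For a given $Q$, put

$$\mathcal F_\delta=\{f-g:\ f,g\in\mathcal F,\ Q((f-g)^2)<\delta^2\},\qquad\mathcal S=\{f^2,\ (f-g)^2:\ f,g\in\mathcal F\}.$$

We keep the convention of [6, 11] that these classes are measurable enough for randomization under $H$ and $P_0$; see ([14], Definition 2.3.3). This holds for countable $\mathcal F$, and it is automatic under a finitely supported measure. It enters only through facts (b) and (c) below. Expectations are outer expectations where necessary, and $E_\mu$ indicates that the $Z_k$ have law $\mu$.

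Weak convergence in $\ell^\infty(\mathcal F)$ is denoted by $\rightsquigarrow$. Suppose $\mathcal F$ is totally bounded in $L_2(Q)$. Then random signed measures $\nu_n$ converge weakly to a tight limit provided their finite-dimensional laws converge and $\lim_{\delta\downarrow0}\limsup_nE\|\nu_n\|_{\mathcal F_\delta}=0$ ([14], Theorems 1.5.4 and 1.5.7).

Call a class $\mathcal G$ with envelope $G$ *polynomial* if there are constants $A,v$ with the following property. For $0<\epsilon<1$ and every probability measure $\mu$ with $0<\mu(G^2)<\infty$, the class is covered by at most $(A/\epsilon)^v$ balls in $L_2(\mu)$ of radius $\epsilon\,\mu(G^2)^{1/2}$. We quote three textbook facts.

**(a)** A VCGC is polynomial ([14], Theorem 2.6.7).

**(b)** If $\mathcal G$ is polynomial and $P_0(G)<\infty$, then $\mathbb P_n=n^{-1}\sum_{i\le n}\delta_{X_i}$ satisfies $\|\mathbb P_n-P_0\|_{\mathcal G}\to0$ outer almost surely ([14], Theorem 2.4.3).

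**(c)** If $\mathcal G$ is polynomial, then, with $C$ depending only on $A$ and $v$,

$$\sqrt m\,E_\mu\|L_m-\mu\|_{\mathcal G}\le C\Big(E_\mu\sup_{g\in\mathcal G}L_m(g^2)\Big)^{1/4}\mu(G^2)^{1/4}.$$

This is the maximal inequality ([14], Theorem 2.14.1), with the entropy integral over $(0,u)$ bounded by a multiple of $\sqrt u$, followed by Hölder's inequality.

If $\mathcal F$ is polynomial, so is $\mathcal F_\delta$, with envelope $2F$. So is $\mathcal S$, with envelope $4F^2$: use $|h^2-\tilde h^2|\le4F|h-\tilde h|$ for $|h|,|\tilde h|\le2F$, and cover under the measure proportional to $F^2d\mu$. Conditioning $\mu$ on $\{F\le M\}$ shows that $\mathcal S_M=\{s1_{\{F\le M\}}:s\in\mathcal S\}$ is polynomial with envelope $4M^2$. The constants do not depend on $\delta$ or $M$.

Say that a sequence $(Q_n)$ of probability measures is *regular with limit $Q$* if $\mathcal F$ is totally bounded in $L_2(Q)$, $\sup_nQ_n(F)<\infty$, and the following two conditions hold.

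**(R1)** For $f,g\in\mathcal F$, $\operatorname{cov}_{Q_n}(f,g)\to\operatorname{cov}_Q(f,g)$, and $f^2$ is uniformly integrable under $(Q_n)$.

**(R2)** $\displaystyle\lim_{\delta\downarrow0}\ \limsup_{m,n\to\infty}\ \sqrt m\,E_{Q_n}\|L_m-Q_n\|_{\mathcal F_\delta}=0.$

These are the usual conditions for Donsker's theorem under sampling from $Q_n$. The next lemma is classical (Pollard [10], Sheehy and Wellner [13]), and we include its proof for completeness.

**Lemma 3.1.** *Let $\mathcal F$ be a VCGC with $Q(F^2)<\infty$. Then $(Q_n)$ is regular with limit $Q$ if*

$$\lim_{n\to\infty}\|Q_n-Q\|_{\mathcal F\cup\mathcal S}=0\qquad\text{and}\qquad\lim_{M\to\infty}\sup_nQ_n(F^21_{\{F>M\}})=0.\tag{3.1}$$

*Proof.* Total boundedness follows from (a). Condition (3.1) gives $\sup_nQ_n(F^2)<\infty$, and it gives (R1) because $2fg=f^2+g^2-(f-g)^2$. Fact (c) for $\mathcal S_M$ gives $E_{Q_n}\|L_m-Q_n\|_{\mathcal S_M}\le4CM^2/\sqrt m$. Hence

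$$E_{Q_n}\sup_{h\in\mathcal F_\delta}L_m(h^2)\le\delta^2+\|Q_n-Q\|_{\mathcal S}+\frac{4CM^2}{\sqrt m}+4Q_n(F^21_{\{F>M\}}).$$

Since $M$ is arbitrary, the left side has upper limit at most $\delta^2$ as $m,n\to\infty$. Fact (c) for $\mathcal F_\delta$ now bounds the upper limit in (R2) by a constant times $\sqrt\delta$. $\square$

### *3.1. Continuous data*

We now state James's theorem. Its proof consists of three applications of the following limit, which is established in the next section as Theorem 4.1. If $(Q_n)$ is regular with limit $Q$ and $\theta_n\to\infty$, then

$$\sqrt{\theta_n}\,(P_{\alpha,\theta_n,Q_n}-Q_n)\rightsquigarrow\sqrt{1-\alpha}\;\mathbb G_Q.\tag{3.2}$$

**Theorem 3.1.** *Let $0\le\alpha<1$ and $\theta>-\alpha$, and let $H$ and $P_0$ be non-atomic. Let $\mathcal F$ be a VCGC whose envelope satisfies $H(F^2)+P_0(F^2)<\infty$. Then, conditionally on $X_1,X_2,\dots$,*

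$$\nu^{(n)}_{\alpha,\theta}\rightsquigarrow\sqrt{1-\alpha}\,\mathbb G_{P_0}+\sqrt{\alpha(1-\alpha)}\,\mathbb G_H+\sqrt{\alpha(1-\alpha)}\,N\,(P_0-H)\quad\text{in }\ell^\infty(\mathcal F),$$

*in the bounded Lipschitz metric, outer almost surely. Here $N$ is standard normal, and $\mathbb G_{P_0}$, $\mathbb G_H$ and $N$ are independent.*

In [6] the coefficient of $N$ is printed as $\sqrt\alpha$. That is a slip, since $n\operatorname{var}(R_n)\to\alpha(1-\alpha)$. The value above agrees with ([3], Theorem 1).

*Proof.* By (b) and the strong law, almost every data sequence has no ties and satisfies (3.1) with $Q_n=\mathbb P_n$ and $Q=P_0$. Fix such a sequence. By Lemma 3.1, both $(\mathbb P_n)$ and the constant sequence $(H)$ are regular. Put $r_n=E[R_n]=(\theta+n\alpha)/(\theta+n)$. The mean of (1.3) is $r_nH+(1-r_n)\mathbb P_n$, so

$$\nu^{(n)}_{\alpha,\theta}=(1-R_n)\sqrt n(D_n-\mathbb P_n)+R_n\sqrt n(A_n-H)+\sqrt n(r_n-R_n)(\mathbb P_n-H).\tag{3.3}$$

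The measure $D_n$ is a Dirichlet process, distributed as $P_{0,n(1-\alpha),\mathbb P_n}$. Hence (3.2) gives

$$\sqrt n(D_n-\mathbb P_n)\rightsquigarrow(1-\alpha)^{-1/2}\,\mathbb G_{P_0}.$$

The variable $R_n$ is distributed as the mass at $1$ of $P_{0,\theta+n,\mathrm{Bernoulli}(r_n)}$, and $r_n\to\alpha$. Hence (3.2), for the single function $1_{\{1\}}$, gives

$$\sqrt n(r_n-R_n)\rightsquigarrow\sqrt{\alpha(1-\alpha)}\,N.$$

In particular $R_n\to\alpha$ in probability. If $\alpha>0$, then (3.2) with $\theta_n=\theta+n\alpha$ gives

$$\sqrt n(A_n-H)\rightsquigarrow\sqrt{(1-\alpha)/\alpha}\;\mathbb G_H.$$

If $\alpha=0$, the middle term of (3.3) has expected norm at most $2\sqrt n\,r_nH(F)\to0$. The limits are tight and the sequences independent, so the convergence is joint. Since $\|\mathbb P_n-P_0\|_{\mathcal F}\to0$, Slutsky's lemma applied to (3.3) yields the stated limit.

It remains to pass to outer almost sure convergence, since the bounded Lipschitz distance $\Delta_n$ to the limit need not be measurable in the data. By Egorov's theorem, there is a measurable set $B$ of data sequences without ties, of probability arbitrarily close to one, on which both limits in (3.1) are uniform. For any choice of $\omega_n\in B$, the measures $Q_n=\mathbb P_n(\omega_n)$ satisfy (3.1), and the argument above gives $\Delta_n(\omega_n)\to0$. Thus $\Delta_n\to0$ uniformly on $B$, which implies outer almost sure convergence. $\square$

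## 4. Poisson–Dirichlet processes with large $\theta$ and varying base measure

We turn to (3.2), beginning with the identity announced in the introduction.

**Proposition 4.1.** *The variables $w_m=m(p_m-p_{m+1})$ are nonnegative, sum to one, and are independent of $(L_m)$. They satisfy*

$$P_{\alpha,\theta,Q}=\sum_mw_mL_m,\qquad\sum_m\frac{w_m}m=p_1,\qquad\sum_m\frac{w_m}{\sqrt m}\le\sum_k\frac{p_k}{\sqrt k}.$$

*Proof.* The weights decrease to zero and are independent of $(Z_k)$. We have $p_k=\sum_{m\ge k}w_m/m$, and the case $k=1$ is the second identity. It follows that, for any $c_k\ge0$,

$$\sum_kp_kc_k=\sum_mw_m\,\frac{c_1+\dots+c_m}m.$$

Take in turn $c_k=1$, $c_k=\delta_{Z_k}(\cdot)$ and $c_k=k^{-1/2}$. $\square$

**Theorem 4.1.** *Let $0\le\alpha<1$ and $\theta_n\to\infty$, and let $(Q_n)$ be regular with limit $Q$. Then*

$$\nu_n:=\sqrt{\theta_n}\,(P_{\alpha,\theta_n,Q_n}-Q_n)\rightsquigarrow\sqrt{1-\alpha}\;\mathbb G_Q\quad\text{in }\ell^\infty(\mathcal F).$$

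*Proof.* The paths of $\nu_n$ are almost surely bounded, because $E[P_{\alpha,\theta_n,Q_n}(F)]=Q_n(F)<\infty$.

*Equicontinuity.* Given $\epsilon>0$, use (R2) to choose $\delta$ and $m_0$ such that $E_{Q_n}\|L_m-Q_n\|_{\mathcal F_\delta}\le\epsilon/\sqrt m$ for $m,n\ge m_0$. This expectation never exceeds $4Q_n(F)$. So, with $K=4m_0\sup_nQ_n(F)$,

$$E_{Q_n}\|L_m-Q_n\|_{\mathcal F_\delta}\le\frac\epsilon{\sqrt m}+\frac Km\qquad\text{for all }m\ge1,\ n\ge m_0.$$

Proposition 4.1 gives $\nu_n=\sqrt{\theta_n}\sum_mw_m(L_m-Q_n)$. By the triangle inequality, independence and (2.1), for large $n$,

$$E\|\nu_n\|_{\mathcal F_\delta}\le\sqrt{\theta_n}\,E\sum_mw_m\Big(\frac\epsilon{\sqrt m}+\frac Km\Big)\le5\epsilon+K\Big(\frac6{\theta_n}\Big)^{1/4}.$$

The right side tends to $5\epsilon$, as required.

*Finite-dimensional laws.* Let $h$ be a finite linear combination of members of $\mathcal F$. Suppressing the dependence on $n$, write

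$$\nu_n(h)=\sum_ka_k\xi_k,\qquad a_k=\sqrt{\theta_n}\,p_k,\qquad\xi_k=h(Z_k)-Q_n(h).$$

By (R1), $E_{Q_n}[\xi_1^2]\to\sigma^2:=\operatorname{var}_Q(h)$, and $\eta(t):=\sup_nE_{Q_n}[\xi_1^21_{\{|\xi_1|>t\}}]\to0$ as $t\to\infty$. Realize the weights for all $n$ on one probability space. By Lemma 2.1, every subsequence has a further subsequence along which, almost surely, $\sum_ka_k^2\to1-\alpha$ and $a_1=\max_ka_k\to0$.

Along this subsequence, condition on the weights. The summands $a_k\xi_k$ are then independent and centered, and their total variance tends to $(1-\alpha)\sigma^2$. For each $\epsilon>0$, their Lindeberg sum is at most $\eta(\epsilon/a_1)\sum_ka_k^2\to0$. Discard from the $n$th series a tail of variance at most $1/n$, and apply the Lindeberg–Feller theorem. The conditional law of $\nu_n(h)$ tends to the centered normal law with variance $(1-\alpha)\sigma^2$. By dominated convergence, so does the unconditional law.

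The limit does not depend on the subsequence, and the Cramér–Wold device completes the proof. $\square$

### *4.1. Donsker classes*

The Vapnik–Chervonenkis property played no part in Theorem 4.1. For a fixed base measure we therefore get the following, which contains Theorems 4.1 and 4.2 of [6].

**Corollary 4.1.** *Let $0\le\alpha<1$, and let $\mathcal F$ be any $H$-Donsker class with $H(F)<\infty$. Then, as $\theta\to\infty$,*

$$\sqrt\theta\,(P_{\alpha,\theta,H}-H)\rightsquigarrow\sqrt{1-\alpha}\;\mathbb G_H\quad\text{in }\ell^\infty(\mathcal F).$$

*Proof.* A Donsker class is totally bounded for the standard deviation semimetric, and its empirical process is asymptotically equicontinuous in mean for that semimetric ([14], Corollary 2.3.12). This gives (R2) for the constant sequence $(H)$. Since the means $H(f)$ are bounded, it also gives total boundedness in $L_2(H)$. Condition (R1) is immediate, so Theorem 4.1 applies. $\square$

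## References

[1] ALEXANDER, K. S. (1987). Central limit theorems for stochastic processes under random entropy conditions. *Probab. Theory Related Fields* **75** 351–378.

[2] FERGUSON, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* **1** 209–230.

[3] FRANSSEN, S. E. M. P. and VAN DER VAART, A. W. (2022). Bernstein–von Mises theorem for the Pitman–Yor process of nonnegative type. *Electron. J. Stat.* **16**. arXiv:2102.06059.

[4] GINÉ, E. and ZINN, J. (1984). Some limit theorems for empirical processes. *Ann. Probab.* **12** 929–998.

[5] HU, Y. and ZHANG, J. (2020). Functional central limit theorems for stick-breaking priors. arXiv:2011.10138.

[6] JAMES, L. F. (2008). Large sample asymptotics for the two-parameter Poisson–Dirichlet process. *IMS Collections* **3** 187–199. arXiv:0708.4294.

[7] LEDOUX, M. and TALAGRAND, M. (1986). Conditions d'intégrabilité pour les multiplicateurs dans le TLC banachique. *Ann. Probab.* **14** 916–921.

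[8] LO, A. Y. (1983). Weak convergence for Dirichlet processes. *Sankhyā Ser. A* **45** 105–111.

[9] PITMAN, J. (1996). Some developments of the Blackwell–MacQueen urn scheme. *Statistics, Probability and Game Theory* 245–267. *IMS Lecture Notes Monogr. Ser.* **30**.

[10] POLLARD, D. (1982). A central limit theorem for empirical processes. *J. Austral. Math. Soc. Ser. A* **33** 235–248.

[11] PRÆSTGAARD, J. and WELLNER, J. A. (1993). Exchangeably weighted bootstraps of the general empirical process. *Ann. Probab.* **21** 2053–2086.

[12] SETHURAMAN, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4** 639–650.

[13] SHEEHY, A. and WELLNER, J. A. (1992). Uniform Donsker classes of functions. *Ann. Probab.* **20** 1983–2030.

[14] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

[15] VARRON, D. (2014). Donsker and Glivenko–Cantelli theorems for a class of processes generalizing the empirical process. *Electron. J. Stat.* **8** 2296–2320.

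[16] VARRON, D. (2016). On the bracketing entropy condition and generalized empirical measures. arXiv:1609.07942.

[17] VERSHIK, A., YOR, M. and TSILEVICH, N. (2004). On the Markov–Krein identity and quasi-invariance of the gamma process. *J. Math. Sci.* **121** 2303–2310.

[18] ZIEGLER, K. (1997). Functional central limit theorems for triangular arrays of function-indexed processes under uniformly integrable entropy conditions. *J. Multivariate Anal.* **62** 233–272.
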